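\documentclass[letterpaper, 12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{\mathcal{P}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\eps{\varepsilon}
\def\La{\mathrm{La}}
\def\Uin{U^{\mathrm{in}}}
\def\Uout{U^{\mathrm{out}}}
\title{A random version of every forbidden subposet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\La(n,P)$ be the largest size of a family of subsets of $[n]$ containing no copy of the poset $P$, and let $\P(n,p)$ be the random family that includes each subset of $[n]$ independently with probability $p$. We prove that every finite poset $P$, other than an antichain, has a rational exponent $\theta(P)$ such that $p=n^{-\theta(P)}$ is the threshold for the largest $P$-free subfamily of $\P(n,p)$ to have size $(1+o(1))p\La(n,P)$. For example, the exponent is $2/3$ for the diamond and $4/3$ for the butterfly. The two-element chain is the random Sperner theorem of Balogh, Mycroft and Treglown and of Collares and Morris. More generally, for all $p\ge n^{-O(1)}$ outside a discrete set of critical windows, we show that the asymptotic answer is given by a deterministic extremal problem. For Sperner's problem we also find the exact constant inside every critical window.
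\end{abstract}

Throughout, $\P(n)$ is the Boolean lattice of subsets of $[n]=\{1,\dots,n\}$, and $m:=\binom{n}{\lfloor n/2\rfloor}$ is the size of its middle layer. A \emph{copy} of a finite poset $P$ is the image of an injective order-preserving map $P\to\P(n)$, and a family with no such copy is \emph{$P$-free}. The forbidden subposet problem of Katona and Tarj\'an~\cite{kt} asks for $\La(n,P)$, the largest size of a $P$-free family in $\P(n)$. For the two-element chain the answer is $m$, by Sperner's theorem. Now keep each member of $\P(n)$ with probability $p$, independently, and call the resulting family $\P(n,p)$. Let $\La(n,p,P)$ be the size of its largest $P$-free subfamily. The surviving part of a fixed extremal family has size about $p\La(n,P)$. Our first theorem says, for every $P$, when one can do no better than this.

\begin{theorem}\label{main}
Let $P$ be a finite poset which is not an antichain. There are a rational number $\theta(P)>0$, with denominator less than $|P|$, and a constant $\eta>0$ such that the following hold.
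\begin{enumerate}[(i)]
\item Given $\eps>0$, if $C$ is large enough and $p\ge Cn^{-\theta(P)}$, then with high probability $\La(n,p,P)=(1\pm\eps)p\La(n,P)$.
\item If $1/m\ll p\ll n^{-\theta(P)}$, then with high probability $\La(n,p,P)\ge(1+\eta)p\La(n,P)$.
\end{enumerate}
\end{theorem}
(An event holds `with high probability' if its probability is $1-o(1)$ as $n\to\infty$, and $a\ll b$ means $a=o(b)$.)

For the two-element chain this question was raised by Kohayakawa and Kreuter~\cite{kk}. Osthus~\cite{osthus} found the threshold up to a logarithmic factor. Balogh, Mycroft and Treglown~\cite{bmt} and, independently, Collares and Morris~\cite{cm} showed that it is $1/n$. Gerbner, Nagy, Patk\'os and Vizer~\cite{gnpv} then conjectured a rational threshold exponent for each connected poset, above which $\La(n,p,P)$ would be $(e(P)+o(1))pm$. Here $e(P)$ is the largest number of consecutive layers whose union is always $P$-free. The random problem for posets whose Hasse diagram is a tree was solved by Jiang, Longbrake, Spiro and Yepremyan~\cite{jlsy}. In general, however, the conjecture fails already at $p=1$, by constructions of Ellis, Ivan and Leader~\cite{eil} and Tompkins~\cite{tompkins}. The asymptotic value of $\La(n,P)$ is unknown even for the diamond $\P(2)$.

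A general theorem must therefore transfer the extremal number to the random setting without knowing it, as Conlon and Gowers~\cite{cg} and Schacht~\cite{schacht} did for hypergraph Tur\'an problems. Two recent papers go in this direction. Jiang, Longbrake and Yepremyan~\cite{jly} proved supersaturation and counting results for arbitrary posets, including induced copies, which lose a constant factor in the extremal number. Ai, Liu and Song~\cite{als} obtained the correct constant for graded posets of height $h$ when the host is restricted to the $h$ middle layers. In that host they found the threshold when all copies of $P$ have the same coordinate pattern. Theorem~\ref{main} concerns all posets and the whole lattice.

We deduce it from a theorem which also describes what happens below the threshold. The \emph{dimension} of a nonempty family $J$ is $\dim J:=|\bigcup J\setminus\bigcap J|$. For $\alpha>0$, call a family $Q$ \emph{$\alpha$-wide} if
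\[
\dim J\ge\alpha(|J|-1)\qquad\text{for every nonempty }J\subseteq Q .
\]
The ratios $\dim J/(|J|-1)$ also govern the arguments of~\cite{als,jly}. Let $\La_\alpha(n,P)$ be the largest size of a family in $\P(n)$ with no $\alpha$-wide copy of $P$.

\begin{theorem}\label{main2}
Let $P$ be a finite poset which is not an antichain. For every $\alpha>0$ the limit $\pi_\alpha(P):=\lim_{n\to\infty}\La_\alpha(n,P)/m$ exists. Let $0=\alpha_0<\alpha_1<\cdots$ be the nonnegative rationals with denominator less than $|P|$, and fix $i\ge1$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $C$ is large enough and $p\ge Cn^{-\alpha_i}$, then with high probability $\La(n,p,P)\le(\pi_{\alpha_i}(P)+\eps)pm$.
\item If $1/m\ll p\ll n^{-\alpha_{i-1}}$, then with high probability $\La(n,p,P)\ge(\pi_{\alpha_i}(P)-\eps)pm$.
\end{enumerate}
In particular, if $n^{-\alpha_i}\ll p\ll n^{-\alpha_{i-1}}$, then with high probability
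\[
\La(n,p,P)=(1+o(1))\,p\,\La_{\alpha_i}(n,P).
\]
\end{theorem}

For the two-element chain we have $\alpha_t=t$ and $\pi_t=t$, so part (i) contains Theorem~2 of~\cite{bmt}. The exponent in Theorem~\ref{main} is
\begin{equation}\label{theta}
\theta(P)=\max\{\alpha_i: i\ge1,\ \pi_{\alpha_i}(P)=\pi_{\alpha_1}(P)\}.
\end{equation}
It can sometimes be computed even when $\La(n,P)$ cannot. Let $K_{a,b}$ be the poset with $a$ minimal elements, each lying below each of $b$ maximal elements. Thus $K_{2,2}$ is the butterfly.

\begin{corollary}\label{examples}
The diamond has $\theta=2/3$. For $a,b\ge2$ we have $\theta(K_{a,b})=(a+b)/(a+b-1)$.
\end{corollary}

Theorem~\ref{main2} leaves out the critical windows $p=\Theta(n^{-\alpha_i})$. For antichains and $p=c/n$, Osthus~\cite{osthus} gave the lower bound $(1+e^{-c/2}+o(1))pm$. We find the true constant, in this window and in all the others. The width of $\P(n,p)$ is thereby known asymptotically for every $p\ge n^{-O(1)}$.

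\begin{theorem}\label{window}
Fix $t\in\mathbb N$ and $c>0$, and put $\kappa:=c/(2^tt!)$. Let $x$ be the least positive solution of $x=\exp(-\kappa e^{-\kappa x})$, and let $y:=e^{-\kappa x}$. If $pn^t\to c$, then with high probability the largest antichain in $\P(n,p)$ has size
\[
\big(t-1+x+y+\kappa xy+o(1)\big)pm .
\]
\end{theorem}

The proof of Theorem~\ref{main2} also counts sparse $P$-free families. The next statement extends Proposition~3 of~\cite{bmt} from antichains to all posets.

\begin{prop}\label{count}
In the notation of Theorem~\ref{main2}, if $m/n^{\alpha_i}\ll s\ll m/n^{\alpha_{i-1}}$, then $\P(n)$ has $\binom{(\pi_{\alpha_i}(P)+o(1))m}{s}$ $P$-free subfamilies of size $s$.
\end{prop}

We prove Theorem~\ref{main2} by the container method~\cite{bms,st}, and most of the work goes into the supersaturation result that it requires (Lemma~\ref{super}). For hypergraphs, supersaturation follows by averaging over substructures of bounded size. In the Boolean lattice such averaging preserves the \emph{Lubell mass}
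\[
\lambda(G):=\sum_{Y\in G}\binom{r}{|Y|}^{-1}\qquad(G\subseteq\P(r)),
\]
which is the expected number of members of $G$ on a uniformly random maximal chain. But a family of large Lubell mass may be small, because it may be spread over far more than $\sqrt r$ layers. The main new step, Lemma~\ref{flatten}, turns Lubell mass back into size with almost no loss.

Its proof uses Friedgut's junta theorem~\cite{friedgut} (see also~\cite[Chapter~10]{od}), in the following form. \emph{For each $h\ge3$ there is a constant $J_0$ such that, if $z\in[1/h,1-1/h]$ and a Boolean function has at most $h$ pivotal coordinates on average under the $z$-biased measure, then it agrees with a function of at most $J_0$ coordinates outside a set of $z$-biased measure at most $1/h$.} We need one set of coordinates that works for all layers together; a related result was proved by Austin~\cite{austin}. An \emph{up-set} is a family closed under taking supersets. Given an up-set $U\subseteq\P(r)$ and $S,Y\subseteq[r]$, let $u_S(Y)$ be the proportion of members of $U$ among the sets $Y'$ with $|Y'|=|Y|$ and $Y'\cap S=Y\cap S$. Put $v_S(Y):=u_S(Y)(1-u_S(Y))$.

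\begin{lemma}\label{junta}
For every $\delta>0$ there is $J_1$ such that, for every $r$ and every up-set $U\subseteq\P(r)$, some $S\subseteq[r]$ with $|S|\le J_1$ satisfies $\sum_{Y\subseteq[r]}v_S(Y)\binom{r}{|Y|}^{-1}\le\delta(r+1)$.
\end{lemma}

\begin{proof}
Take an integer $h\ge\max\{3,5/\delta\}$. Let $\xi_1,\dots,\xi_r$ be independent and uniform in $[0,1]$, and put $A_z:=\{j:\xi_j\le z\}$ and $f(z):=\Pr(A_z\in U)$. For $1\le i\le h-2$, the mean value theorem gives $z_i\in[i/h,(i+1)/h]$ with $f'(z_i)\le h$. By the Margulis--Russo formula, $f'(z_i)$ is the expected number of pivotal coordinates. So Friedgut's theorem gives a set $S$ with $|S|\le hJ_0$ and Boolean functions $f_i$ such that $\Pr(1_U(A_{z_i})\ne f_i(A_{z_i}\cap S))\le1/h$ for all $i$.

For $z\in[2/h,1]$, choose $i$ with $z-2/h\le z_i\le z$. The conditional variance of $1_U(A_z)$, given $|A_z|$ and $(\xi_j)_{j\in S}$, is $v_S(A_z)$. These data determine $f_i(A_{z_i}\cap S)$, so
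\[
\E\, v_S(A_z)\le\Pr\big(1_U(A_z)\ne f_i(A_{z_i}\cap S)\big)\le 1/h+f(z)-f(z-2/h).
\]
Hence $\int_0^1\E\, v_S(A_z)\,dz\le5/h\le\delta$. Finally, $\int_0^1\Pr(A_z=Y)\,dz=\frac1{r+1}\binom r{|Y|}^{-1}$.
\end{proof}

A \emph{subcube embedding} of $\P(d)$ in $\P(r)$ is a map $x\mapsto B\cup\iota(x)$, where $\iota:[d]\to[r]\setminus B$ is an injection. It preserves inclusion, incomparability and dimension. Call $H\subseteq\P(d)$ a \emph{patchwork} of $G\subseteq\P(r)$ if $H$ can be partitioned so that sets in different parts are incomparable, and each part is mapped into $G$ by some subcube embedding.

Let $\C_0\subset\dots\subset\C_r$ be a uniformly random maximal chain in $\P(r)$. For an up-set $U$, a positive integer $M$, and a family $G$ whose members have sizes in $[M,r-M]$, define
\[
\lambda_M(G,U):=\sum_{t=M}^{r-M}\Pr\big(\C_t\in G,\ \C_{t-M}\notin U,\ \C_{t+M}\in U\big).
\]
This is the part of $\lambda(G)$ that the chain collects close to the time when it enters $U$.

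\begin{lemma}\label{flatten}
Fix integers $g\ge5$ and $K,M\ge1$, and $0<\eps<1$. Let $d$ be sufficiently large, let $r:=gd$ and $w:=\lceil\eps\sqrt d\,\rceil$, and let $c\in[d/4,3d/4]$ be an integer. Suppose that $U\subseteq\P(r)$ is an up-set, that all members of $G\subseteq\P(r)$ have size in $[2d,r-2d]$, and that $\lambda(G)\le K$. Then $G$ has a patchwork $H\subseteq\P(d)$, all of whose members have size in $[c,c+w)$, with
\[
\lambda(H)\ge\lambda_M(G,U)-\eps .
\]
\end{lemma}

The idea is as follows. The relevant part of $G$ lies along the boundary of $U$, a surface that may wander through many layers. We place many independent random pieces of this surface in $\P(d)$, sparsely enough that a chain usually crosses them one at a time. We then keep, at each location, only the piece that is crossed $q$th, for a suitable $q$. Like the median of many independent samples, the height of the resulting surface is concentrated.

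\begin{proof}[Proof of Lemma~\ref{flatten}]
We may assume that $\lambda_M(G,U)>\eps$. Set
\[
\beta:=\frac{\eps}{7K},\qquad \eta:=\beta g^{-M},\qquad \rho:=\frac{\beta\eta}{2M},\qquad\delta:=\frac{(\beta\rho)^3\eps^2}{g}.
\]
In this proof $o(1)$ refers to $d\to\infty$, and is uniform in all choices other than $g,K,M,\eps$.

\emph{Step 1: a thin neighbourhood of the boundary.} Let $R$ be the set of values of $M$ independent uniform samples from $[r]$, and define
\[
\Uout:=\{Y:\Pr(Y\cup R\in U)\ge\eta\},\qquad \Uin:=\{Y:\Pr(Y\setminus R\notin U)<\eta\}.
\]
These are up-sets, and $\Uin\subseteq U\subseteq\Uout$. Let $V:=\Uout\setminus\Uin$. Considering the cases $Y\in U$ and $Y\notin U$ separately, we see that every $Y\in V$ satisfies
\[
\Pr(Y\cup R\in U)-\Pr(Y\setminus R\in U)\ge\eta .
\]
The left side is nonnegative for all $Y$. Let $u(t)$ be the density of $U$ in layer $t$, extended to be constant for $t\le0$ and for $t\ge r$. This function is nondecreasing. If $Y$ is a uniform $t$-set, then each of $Y\cup R$ and $Y\setminus R$ is uniform given its size. So the average of the left side over layer $t$ is at most $u(t+M)-u(t-M)$. Summing over $t$ gives $\lambda(V)\le2M/\eta=\beta/\rho$.

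Now let $Y\in G\setminus V$ have size $t$, and suppose first that $Y\notin\Uout$. With probability at least $g^{-M}$ the $M$ samples are distinct and lie outside $Y$. On this event $Y\cup R$ is distributed as $\C_{t+M}$ given $\C_t=Y$. Hence $\Pr(\C_{t+M}\in U\mid\C_t=Y)\le\eta g^M=\beta$. If instead $Y\in\Uin$, the same argument gives $\Pr(\C_{t-M}\notin U\mid \C_t=Y)\le\beta$. So $G_0:=G\cap V$ satisfies
\begin{equation}\label{G0}
\lambda(G_0)\ge\lambda_M(G,U)-\beta K .
\end{equation}

\emph{Step 2: a random subcube.} Take $S$ from Lemma~\ref{junta}, so that $|S|=O(1)$. Let $I:=\{d,\dots,r-d\}$ and $N:=|I|$. Choose $t\in I$ uniformly, and let $T$ be the intersection of $S$ with a uniform $t$-subset of $[r]$. Then choose $B$ uniformly among the $(t-c)$-sets with $B\cap S=T$, and a uniform injection $\iota:[d]\to[r]\setminus(B\cup S)$. These choices are possible because $t-c\ge d/4$ and $r-t+c\ge5d/4$. Put $\phi(x):=B\cup\iota(x)$.

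Fix $x\subseteq[d]$ with $|x|=c+a$, where $0\le a\le w$. Given $t$ and $T$, the set $\phi(x)$ is uniform among the $(t+a)$-sets that meet $S$ in $T$. In falling factorials, the probability that a uniform $t$-set meets $S$ in $T$ is $(t)_{|T|}(r-t)_{|S|-|T|}/(r)_{|S|}$. This changes by a factor $1+o(1)$ when $t$ is replaced by $t+a$. Therefore
\begin{equation}\label{uniform}
\Pr(\phi(x)=Y)=\frac{1+o(1)}{N}\binom r{|Y|}^{-1}\qquad\text{if }|Y|-a\in I,
\end{equation}
and the probability is zero otherwise. Note that (\ref{uniform}) applies to all $Y\in G$.

Suppose that $x'$ is obtained by adding one element to $x$. Given $\phi(x)=Y$, the new element of $\phi(x')$ is uniform in $[r]\setminus(Y\cup S)$, a set of size $(1+o(1))(r-|Y|)$. So the probability that $(\phi(x),\phi(x'))$ equals any given pair is at most $(1+o(1))/N$ times the probability that a random maximal chain contains that pair. A chain enters $U$ at most once, so
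\begin{equation}\label{cross}
\Pr(\phi(x)\notin U,\ \phi(x')\in U)\le(1+o(1))/N .
\end{equation}

\emph{Step 3: many subcubes.} Let $s:=\lfloor\rho N\rfloor$, and let $\phi_1,\dots,\phi_s$ be independent copies of $\phi$, with associated pairs $(t_j,T_j)$. Call $x$ \emph{good} if there is an index $j=j(x)$ such that $\phi_j(x)\in G_0$ and $\phi_i(x)\notin V$ for all $i\ne j$. This index is unique, since $G_0\subseteq V$. If $c\le|x|<c+w$, then by (\ref{uniform})
\begin{equation}\label{good}
\Pr(x\text{ is good})\ge s\,\Pr(\phi(x)\in G_0)\big(1-s\,\Pr(\phi(x)\in V)\big)\ge\rho\big(\lambda(G_0)-\beta K-o(1)\big).
\end{equation}

Let $\Psi(x):=|\{j:\phi_j(x)\in U\}|$. Its conditional expectation, given all the pairs $(t_j,T_j)$, depends on $x$ only through $|x|$. Call it $\psi(|x|)$. The random function $\psi$ is nondecreasing, and (\ref{cross}) gives
\begin{equation}\label{drift}
\E\big(\psi(c+w)-\psi(c)\big)\le(1+o(1))\rho w .
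\end{equation}
For $c\le|x|<c+w$, independence, (\ref{uniform}) and the choice of $S$ give
\[
\E\big(\Psi(x)-\psi(|x|)\big)^2=s\,\E\, v_S(\phi(x))\le(1+o(1))\rho\delta(r+1)\le\delta gd .
\]
By Chebyshev's inequality, $|\Psi(x)-\psi(|x|)|>\beta\rho w$ has probability at most $\delta g/(\beta\rho\eps)^2=\beta\rho$. Let $X$ be the family of good sets $x$ with $c\le|x|<c+w$ and $|\Psi(x)-\psi(|x|)|\le\beta\rho w$. By (\ref{G0}) and (\ref{good}),
\[
\E\lambda(X)\ge\rho w\big(\lambda_M(G,U)-4\beta K\big).
\]

\emph{Step 4: selecting one surface.} Put $q(x):=|\{j:\phi_j(x)\in\Uin\}|$. For good $x$ we have $\Psi(x)-1\le q(x)\le\Psi(x)$. Hence $q$ takes at most
\[
Z:=\psi(c+w)-\psi(c)+2\beta\rho w+2
\]
values on $X$, and $\E Z\le(1+3\beta)\rho w$ by (\ref{drift}). Fix an outcome in which $\lambda(X)/Z\ge\E\lambda(X)/\E Z$. Then $X$ has a subfamily $H$, on which $q$ is constant, with
\[
\lambda(H)\ge\frac{\lambda_M(G,U)-4\beta K}{1+3\beta}\ge\lambda_M(G,U)-\eps .
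\]
Partition $H$ according to $j(x)$. The $j$th part is mapped into $G$ by $\phi_j$. Suppose that $x,x'\in H$ and $x\subseteq x'$. The index set $\{j:\phi_j(x)\in\Uin\}$ is contained in the corresponding set for $x'$. Both have size $q(x)$, so they are equal. The same holds for $\Uout$, where both index sets have size $q(x)+1$. Taking differences gives $j(x)=j(x')$. Thus $H$ is a patchwork of $G$.
\end{proof}

For the next four lemmas, fix $\alpha>0$ and a poset $P$ on $k$ elements which is not an antichain. We write \emph{wide} for $\alpha$-wide, and call a family \emph{admissible} if it contains no wide copy of $P$. Put
\[
\pi:=\liminf_{n\to\infty}\La_\alpha(n,P)/m\qquad\text{and}\qquad K:=k\lceil\alpha\rceil .
\]
Taking every $\lceil\alpha\rceil$th member of a chain of $K$ sets gives a wide copy of $P$. So an admissible family has no such chain, and its Lubell mass is at most $K$. In particular $1\le\pi\le K$.

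An \emph{$r$-necklace} is a sequence of intervals $[B_{j-1},B_j]:=\{Y:B_{j-1}\subseteq Y\subseteq B_j\}$, for $1\le j\le l$, where $B_0\subset\dots\subset B_l$ and $|B_j\setminus B_{j-1}|=r$. We identify each interval with $\P(r)$, and measure ranks and Lubell masses inside it accordingly.

\begin{lemma}\label{stack}
Fix integers $g\ge5$ and $M\ge1$, and $\eps>0$. There are arbitrarily large $d$ for which the following holds with $r:=gd$. In the $j$th interval of an $r$-necklace, let $U_j$ be an up-set and let $G_j$ be a family whose members have ranks in $[2d,r-2d]$. If $\bigcup_jG_j$ is admissible, then $\sum_j\lambda_M(G_j,U_j)\le\pi+\eps$.
\end{lemma}

\begin{proof}
Let $\eps_1>0$ be small in terms of $\eps$ and $K$. Take a large $d$ with $\La_\alpha(d,P)\le(\pi+\eps_1)\binom d{\lfloor d/2\rfloor}$. Members of distinct $G_j$ are nested, so fewer than $K$ of these families are nonempty. Discard the empty ones, and number the others consecutively from the bottom.

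We first clean each $G_j$. Suppose that a poset $R$ on at most $k$ elements has a wide copy in $G_j$, and that some collection of at most $k$ sets in the interval is at Hamming distance less than $\alpha k$ from every such copy. Then delete from $G_j$ all sets at distance less than $\alpha k$ from that collection. No wide copy of $R$ remains, so the process stops after $O(1)$ rounds. We have deleted $d^{O(1)}$ sets, each of Lubell mass at most $\binom r{2d}^{-1}\le4^{-d}$. So $\lambda_M(G_j,U_j)$ has fallen by at most $\eps_1$. From now on $G_j$ denotes the cleaned family. If it contains a wide copy of $R$, then it contains one at distance at least $\alpha k$ from any $k$ prescribed sets of the interval.

Apply Lemma~\ref{flatten} to $G_j$ and $U_j$, with $\eps_1$ in place of $\eps$ and with $c=\lfloor d/2\rfloor+jw$. This gives patchworks $H_j\subseteq\P(d)$ that occupy disjoint, increasing ranges of layers. We claim that $H:=\bigcup_jH_j$ is admissible.

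Suppose that $Q\subseteq H$ is a wide copy of $P$. Split $Q$ into its nonempty intersections $Q_1,Q_2,\dots$ with the parts of the patchworks. If $Q_i\subseteq H_j$, then $G_j$ contains a wide copy of the poset $(Q_i,\subseteq)$. By the cleaning, we can choose such copies $Q_i'$ one at a time so that distinct ones are at distance at least $\alpha k$. (For copies in different intervals this is automatic.) Their union $Q'$ is wide, because a subfamily that meets two of them has dimension at least $\alpha k$. Also, the resulting bijection $Q\to Q'$ preserves order. Indeed, if $x\subset x'$ lie in different $Q_i$, then $x\in H_j$ and $x'\in H_{j'}$ with $j<j'$, and every member of $G_j$ is contained in every member of $G_{j'}$. So $Q'$ is a wide copy of $P$ in $\bigcup_jG_j$. This contradiction proves the claim.

All members of $H$ have size within $(K+1)w$ of $d/2$. For large $d$, each of these layers has at least $e^{-3(K+1)^2\eps_1^2}\binom d{\lfloor d/2\rfloor}$ members. By the claim and the choice of $d$,
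\[
\sum_j\lambda(H_j)\le e^{3(K+1)^2\eps_1^2}(\pi+\eps_1).
\]
The sum in the statement exceeds the left side by at most $2K\eps_1$, and the lemma follows.
\end{proof}

Next we remove the up-sets from the statement. An admissible family is a union of boundedly many antichains, and each antichain lies on the boundary of the up-set it generates. We find a scale at which any two of these boundaries are, on most chains, either very close or far apart.

\begin{lemma}\label{necklace}
For every $0<\eps<1$ there are an integer $L$ and a set $\Lambda$ of at least $(1-\eps)L$ residues modulo $L$ with the following property. Let $G$ be an admissible family contained in the union of the intervals of an $L$-necklace with endpoints $B_0\subset\dots\subset B_l$. Suppose that $|Y|-|B_0|\in\Lambda\pmod L$ for all $Y\in G$. If $\C$ is uniform among the saturated chains from $B_0$ to $B_l$ that pass through every $B_j$, then $\E|G\cap\C|\le\pi+\eps$.
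\end{lemma}

\begin{proof}
Take integers $N\ge2K^3/\eps$ and $g\ge5N/\eps$, and let $M_1:=1$. For $i=1,\dots,N$, let $d_i\ge M_i$ be given by Lemma~\ref{stack} for $g$, $M_i$ and $\eps/2$, and put $r_i:=gd_i$ and $M_{i+1}:=r_i+1$. Let $L:=r_1\cdots r_N$. Let $\Lambda$ consist of the residues whose reduction modulo $r_i$ lies in $[2d_i,r_i-2d_i]$ for every $i$. The proportion of residues excluded is at most $4N/g\le\eps$.

The \emph{height} of $Y\in G$ is the largest number of sets in a chain of $G$ with top $Y$. It is less than $K$. For each height $a$ that occurs, let $U^a$ be the up-set generated by the members of height $a$, and let $t_a$ be the size of the first member of $\C$ in $U^a$. A member of height $a$ is minimal in $U^a$. So if it lies on $\C$, then its size is $t_a$.

Call $i$ \emph{bad} for $\C$ if $M_i\le|t_a-t_b|\le r_i$ for some $a,b$. The ranges $[M_i,r_i]$ are disjoint, so each chain has at most $K^2$ bad indices. Fix an $i$ that is bad with probability at most $K^2/N$.

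Condition on the members of $\C$ whose size is congruent to $|B_0|$ modulo $r_i$. They define an $r_i$-necklace, and $\C$ is a uniform maximal chain in each of its intervals. Let $G_j$ be the part of $G$ in the $j$th interval. When $G_j\ne\emptyset$, let $a(j)$ be the least height of a member of $G_j$, and let $U_j$ be the restriction of $U^{a(j)}$ to the interval. By the choice of $\Lambda$, Lemma~\ref{stack} applies. Summing over the nonempty $G_j$, we get $\sum_j\lambda_{M_i}(G_j,U_j)\le\pi+\eps/2$.

If $G_j\neq\emptyset$, then the bottom of the $j$th interval is a proper subset of a minimal member of $U^{a(j)}$, while its top belongs to $U^{a(j)}$. So $\C$ enters $U^{a(j)}$ inside this interval. Hence any $Y\in G_j\cap\C$, of height $b$ say, satisfies $|t_b-t_{a(j)}|\le r_i$. If $i$ is not bad, then $\big||Y|-t_{a(j)}\big|<M_i$, and so $Y$ is counted in the definition of $\lambda_{M_i}(G_j,U_j)$. Since always $|G\cap\C|\le K$, we conclude that
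\[
\E|G\cap\C|\le\frac{K^3}{N}+\E\sum_j\lambda_{M_i}(G_j,U_j)\le\pi+\eps.\qedhere
\]
\end{proof}

We can now prove balanced supersaturation at the exact extremal density. Averaging over random sublattices is also used in~\cite{als,jly}. Here we average over necklaces, which meet all the relevant layers at once.

\begin{lemma}\label{super}
For every $\eps>0$ there is $D$ such that the following holds for large $n$. If $F\subseteq\P(n)$ and $|F|\ge(\pi+\eps)m$, then there is a probability distribution $\nu$, with rational weights, on the wide copies $Q$ of $P$ in $F$, such that
\[
\nu(\{Q:J\subseteq Q\})\le\frac{D}{m}\,n^{-\alpha(|J|-1)}\qquad\text{for every nonempty }J\subseteq F.
\]
\end{lemma}

\begin{proof}
Choose $0<\eps_1<1$ with $(1-\eps_1)(\pi+\eps/2)\ge\pi+2\eps_1$, and take $L$ and $\Lambda$ from Lemma~\ref{necklace} for $\eps_1$. Only $o(m)$ sets have size outside $[n/4,3n/4]$. So, by averaging, there is $z\in\{0,\dots,L-1\}$ such that
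\[
F_0:=\{Y\in F: n/4\le|Y|\le3n/4,\ |Y|-z\in\Lambda\ (\mathrm{mod}\ L)\}
\]
has at least $(\pi+2\eps_1)m$ members.

Let $\C$ be a uniform maximal chain in $\P(n)$. Its members of sizes $z,z+L,z+2L,\dots$ define an $L$-necklace, and we write $\N$ for the union of its intervals. Form $G$ by keeping each $Y\in F_0\cap\N$ independently with probability $\binom n{|Y|}/m$. Then $\E|G\cap\C|=|F_0|/m$. Let $\mathcal Q$ be a maximal collection of pairwise disjoint wide copies of $P$ in $G$, chosen by a fixed rule. Removing their $k|\mathcal Q|$ members leaves an admissible family. Given $\N$ and $G$, the chain $\C$ is uniform inside the necklace, so Lemma~\ref{necklace} gives
\[
\pi+2\eps_1\le\E|G\cap\C|\le\pi+\eps_1+k\,\E|\mathcal Q| .
\]
Define $\nu(Q):=\Pr(Q\in\mathcal Q)/\E|\mathcal Q|$. A nonempty $J$ lies in at most one member of $\mathcal Q$, so
\begin{equation}\label{nu}
\nu(\{Q:J\subseteq Q\})\le\frac k{\eps_1}\Pr(J\subseteq G)\le\frac k{\eps_1m}\binom n{|Y|}\Pr(J\subseteq\N)
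\end{equation}
for any $Y\in J$.

We may assume that the left side of (\ref{nu}) is positive. Then $J$ is a wide subfamily of $F_0$, with $|J|\le k$, which lies in some $L$-necklace. It follows that $|\bigcap J|\ge n/4-L$ and $|\bigcup J|\le3n/4+L$. Put $a:=|Y\setminus\bigcap J|$ and $b:=|\bigcup J\setminus Y|$, so that $a+b=\dim J$. Regard $J$ as an ordered tuple. Its orbit under permutations of $[n]$ is at least as large as that of $(\bigcap J,Y,\bigcup J)$, which has size
\[
\binom n{|Y|}\binom{|Y|}a\binom{n-|Y|}b=\binom n{|Y|}\,\Omega\big(n^{\min\{a,K\}+\min\{b,K\}}\big)=\binom n{|Y|}\,\Omega\big(n^{\alpha(|J|-1)}\big).
\]
All tuples in the orbit are equally likely to lie in $\N$. At most $2^{Lk}$ of them do so at once, since $\N$ has at most $2^L$ members in each layer. Hence $\binom n{|Y|}\Pr(J\subseteq\N)=O(n^{-\alpha(|J|-1)})$, and (\ref{nu}) finishes the proof.
\end{proof}

In particular, for large $n$ no family of size at least $(\pi+\eps)m$ is admissible. So the limit $\pi_\alpha(P)=\pi$ exists, for every $\alpha>0$.

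We now use the container lemma of Balogh, Morris and Samotij~\cite[Proposition~3.1]{bms}. Multiple edges are allowed in it, and $\Delta_j$ denotes the largest number of edges containing $j$ given vertices. \emph{For all $k$ and $D$ there is $\delta>0$ such that the following holds. Let $0<\tau<1$, and let $\mathcal H$ be a nonempty $k$-uniform hypergraph on $v$ vertices with $\Delta_j(\mathcal H)\le D\tau^{j-1}e(\mathcal H)/v$ for $1\le j\le k$. Then there is a function $f$ such that each independent set $I$ has a subset $S$ with $|S|\le(k-1)\tau v$, $I\subseteq S\cup f(S)$ and $|f(S)|\le(1-\delta)v$.} To avoid losing a logarithmic factor we iterate this in two phases, a device due to Balogh, Mycroft and Treglown~\cite{bmt}.

\begin{lemma}\label{containers}
Let $\tau:=n^{-\alpha}$. For every $\eps>0$ there is $D$ such that, for large $n$, there is a collection of pairs $(S,F)$ of subfamilies of $\P(n)$ with the following properties.
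\begin{enumerate}[(a)]
\item Every $P$-free family $I$ satisfies $S\subseteq I\subseteq F$ for some pair $(S,F)$.
\item Every pair has $|S|\le D\tau m$ and $|F|\le(\pi+\eps)m$.
\item For each $j$, at most $e^{\tau m}(Dm)^j/j!$ pairs have $|S|=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe one round. Suppose that $I\subseteq F$, where $I$ is $P$-free and $|F|\ge(\pi+\eps)m$. By a fixed rule, pick $F'\subseteq F$ of size $v:=\lceil(\pi+\eps)m\rceil$. Apply Lemma~\ref{super} to $F'$ and clear denominators. This gives a $k$-uniform multihypergraph on $F'$ which satisfies the hypothesis of the container lemma, and in which $I\cap F'$ is independent. We obtain a `fingerprint' $S'\subseteq I$ of size $O(\tau m)$, and replace $F$ by $(F\setminus F')\cup S'\cup f(S')$. The new family contains $I$, is determined by $F$ and $S'$, and is smaller than $F$ by $\Omega(m)$.

\emph{Phase 1.} Start from $F=\P(n)$, and run rounds with $\alpha+2$ in place of $\alpha$ and $1$ in place of $\eps$. After $O(2^n/m)=O(\sqrt n)$ rounds we reach a family $F_1\supseteq I$ of size less than $(\pi_{\alpha+2}(P)+1)m=O(m)$. Each round has $\exp(O(n\cdot n^{-\alpha-2}m))$ possible fingerprints. So for large $n$ there are at most $e^{\tau m}$ possibilities for $F_1$.

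\emph{Phase 2.} Start from $F_1$, and run rounds with $\alpha$ and $\eps$ until the current family $F$ has size less than $(\pi+\eps)m$. This takes at most $b$ rounds, for a constant $b$. Let $S$ be the union of the fingerprints of this phase. The pairs $(S,F)$ so obtained satisfy (a) and (b). Each is determined by $F_1$, the family $S\subseteq F_1$, and the set of rounds in which each member of $S$ was used. So at most $e^{\tau m}\binom{O(m)}{j}2^{bj}$ pairs have $|S|=j$, which gives (c).
\end{proof}

In the next proof, and again for Proposition~\ref{count}, we use the inequality
\begin{equation}\label{sum}
\sum_{0\le j\le z}\frac{y^j}{j!}\le\Big(\frac yz\Big)^z\sum_{j\ge0}\frac{z^j}{j!}=\Big(\frac{ey}z\Big)^z\qquad(y\ge z>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main2}]
We have seen that the limits exist. Take $\alpha=\alpha_i$, and keep the notation $k$, $\pi$ and $\tau$.

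For (i), apply Lemma~\ref{containers} with $\eps/3$ in place of $\eps$, and let $C\ge\max\{1,3D/\eps\}$. Suppose that $\P(n,p)$ has a $P$-free subfamily of size greater than $(\pi+\eps)pm$. Then, for some pair $(S,F)$, the family $\P(n,p)$ contains $S$ and at least $(\pi+2\eps/3)pm$ members of $F\setminus S$. For a fixed pair these two events are independent. By Chernoff's inequality the second has probability at most $e^{-\gamma pm}$, where $\gamma>0$ depends only on $\pi$ and $\eps$. By (\ref{sum}), the total probability is at most
\[
e^{-\gamma pm}e^{\tau m}\sum_{j\le D\tau m}\frac{(Dpm)^j}{j!}\le\exp\Big(\tau m\big(1+D\log(ep/\tau)-\gamma p/\tau\big)\Big).
\]
This tends to zero if $p/\tau\ge C$ and $C$ is large enough.

For (ii) we use deletion, as in~\cite{gnpv,osthus}. Let $F$ be an admissible family of size $(\pi+o(1))m$. Call $J\subseteq F$ \emph{narrow} if $2\le|J|\le k$ and $\dim J\le\alpha_{i-1}(|J|-1)$. No rational with denominator less than $k$ lies strictly between $\alpha_{i-1}$ and $\alpha_i$. Hence every copy of $P$ in $F$ has a narrow subfamily. A narrow family is determined, up to $O(1)$ choices, by one of its members and the set $\bigcup J\setminus\bigcap J$. So the number of narrow families of size $j$ is
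\begin{equation}\label{narrow}
O\big(mn^{\alpha_{i-1}(j-1)}\big).
\end{equation}
The expected number of narrow families in $F\cap\P(n,p)$ is thus $O\big(pm\sum_{j=2}^k(pn^{\alpha_{i-1}})^{j-1}\big)=o(pm)$. By the inequalities of Markov and Chernoff, with high probability we can delete one set from each of them and keep a $P$-free family of size $(\pi-o(1))pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\alpha_1=1/(|P|-1)$, every copy of $P$ is $\alpha_1$-wide. So $\La(n,P)=(\pi_{\alpha_1}(P)+o(1))m$. The function $\alpha\mapsto\pi_\alpha(P)$ is nondecreasing. It is also unbounded, because $\lceil\alpha\rceil$ consecutive layers contain no $\alpha$-wide comparable pair. So the maximum in (\ref{theta}) is attained, at $\alpha_i$ say. In (i), the upper bound follows from Theorem~\ref{main2}(i), and the lower bound follows by intersecting an extremal family with $\P(n,p)$. Part (ii) follows from Theorem~\ref{main2}(ii) with index $i+1$, since $\pi_{\alpha_{i+1}}(P)>\pi_{\alpha_1}(P)$.
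\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
Any two distinct sets have dimension at least $1$, and any three or four have dimension at least $2$. So every diamond is $2/3$-wide, and $\theta\ge2/3$. A diamond in three consecutive layers has dimension exactly $2$, so $\pi_\alpha\ge3$ for $\alpha>2/3$. But $\pi_{\alpha_1}<2.21$, by a theorem of Gr\'osz, Methuku and Tompkins~\cite{gmt}. Hence $\theta=2/3$.

Now let $P=K_{a,b}$ and $\alpha^*:=(a+b)/(a+b-1)$. Two consecutive layers are $P$-free, so $\pi_{\alpha_1}\ge2$. In a copy of $P$ in three consecutive layers, the union of the lower sets equals the intersection of the upper sets, and each member differs from this set in one element. Such a copy has dimension $a+b$, so $\pi_\alpha\ge3$ for $\alpha>\alpha^*$. It remains to show that $\pi_{\alpha^*}\le2$. We adapt the argument for $K_{s,1,t}$ in~\cite{gnpv}.

Fix $0<\eps<1$. Let $F$ consist of more than $2m/(1-\eps)$ sets with sizes in $[n/4,3n/4]$. Let $F^-$ consist of those $X\in F$ for which a random maximal chain through $X$ has, in expectation, fewer than $\eps$ members of $F$ strictly below $X$. The inequality $j\le1+\binom j2$, applied to the number of members of $F^-$ on a random chain, gives $\lambda(F^-)\le1+\eps\lambda(F^-)$. So $|F^-|\le m/(1-\eps)$. The same holds for the dual family $F^+$, and we may pick $X\in F\setminus(F^-\cup F^+)$.

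The family $\{X\setminus A:A\in F,\ A\subsetneq X\}$ has Lubell mass at least $\eps$ in the power set of $X$, and its members have sizes in $[1,2|X|/3]$. So it has either $\Omega(n)$ members of size less than $a$, or $\Omega(n^a)$ members in all. In the first case it contains a uniform sunflower with $a$ petals, by the Erd\H{o}s--Rado lemma. In the second it shatters an $a$-set, by the Sauer--Shelah lemma. Either way it has $a$ members, each with an element that lies in none of the other $a-1$. Arguing in the same way above $X$, we obtain a copy of $P$ in which each member differs from all the others in some coordinate of its own. Every subfamily $J$ of this copy with $|J|\ge2$ has $\dim J\ge|J|\ge\alpha^*(|J|-1)$, as required.
\end{proof}

We turn to the critical windows. For antichains, the first container phase of~\cite{bmt} already leaves only $e^{o(pm)}$ containers. We replace the second phase by a partition of $\P(n,p)$ into chains, built from maximum matchings.

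\begin{proof}[Proof of Theorem~\ref{window}]
Put $\mu:=2-x-y-\kappa xy$. We need two known results. First, if a sequence of graphs converges locally to the Galton--Watson tree with Poisson$(\kappa)$ offspring, then the proportion of vertices covered by a maximum matching tends to $\mu$. This is the formula of Karp and Sipser~\cite{ks}, extended to locally convergent sequences by Bordenave, Lelarge and Salez~\cite{bls}. In particular $0\le\mu\le1$. Second, for a fixed family $F$, let $W_F$ be the size of the largest antichain in $F\cap\P(n,p)$. This is a configuration function in the sense of Boucheron, Lugosi and Massart~\cite{blm}, whose inequality gives
\begin{equation}\label{conc}
\Pr(|W_F-\E W_F|\ge u)\le2\exp\big(-u^2/(2\E W_F+u)\big)\qquad(u>0).
\end{equation}

Call a set \emph{central} if its size is within $n^{2/3}$ of $n/2$. With high probability, only $o(pm)$ members of $\P(n,p)$ are not central. For $|\ell-n/2|\le n^{2/3}$, let $\Gamma_\ell$ be the bipartite inclusion graph between the members of $\P(n,p)$ of sizes $\ell$ and $\ell+t$. Each set in either layer has $(1+o(1))(n/2)^t/t!=(\kappa+o(1))/p$ potential neighbours. Two distinct sets in one layer share $O(n^{t-1})=o(1/p)$ of them. So breadth-first searches of bounded depth from two random vertices converge in distribution to those in two independent Poisson$(\kappa)$ trees. Thus $\Gamma_\ell$ converges locally in probability, for any choice of $\ell=\ell(n)$ in the range. The two layers have asymptotically equal sizes. So a uniformly chosen maximum matching $M_\ell$ of $\Gamma_\ell$ satisfies, uniformly in $\ell$,
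\begin{equation}\label{match}
\E|M_\ell|=(\mu+o(1))\,p\binom n\ell .
\end{equation}

For the lower bound take $\ell=\lfloor n/2\rfloor$. By K\H{o}nig's theorem, a largest independent set of $\Gamma_\ell$ has expected size $(2-\mu+o(1))pm$. Add all members of $\P(n,p)$ in the $t-1$ intermediate layers. Then delete one set from each comparable pair whose sizes differ by less than $t$. The expected number of such pairs is $O(p^2n^{t-1}m)=o(pm)$. Hence $\E W_{\P(n)}\ge(t+1-\mu-o(1))pm$, and (\ref{conc}) gives the lower bound.

For the upper bound, put $\Delta:=n^{t+0.9}$. Given an antichain $I$ of central sets, start with the family $F$ of all central sets. As long as some member of $F$ is comparable with more than $\Delta$ others in $F$, take the first such member in a fixed order and delete it. If it belongs to $I$, also record it and delete all sets comparable with it. The family $S$ of recorded sets has size at most $2^n/\Delta=O(mn^{-t-0.4})$. It determines the final $F$, and $I\subseteq S\cup F$. So there are $\exp(O(mn^{-t-0.4}\log n))=e^{o(pm)}$ final families $F$. By (\ref{conc}) and a union bound, it suffices to show that each has $\E W_F\le(t+1-\mu+o(1))pm$.

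The edges of $\bigcup_\ell M_\ell$ with both ends in $F$ split $F\cap\P(n,p)$ into paths, each of which is a chain. So $W_F$ is at most $|F\cap\P(n,p)|$ minus the number of these edges. By symmetry, all comparable pairs between layers $\ell$ and $\ell+t$ are equally likely to belong to $M_\ell$. Thus, if $\C$ is a uniform maximal chain, (\ref{match}) gives
\[
\E W_F\le p\sum_\ell\binom n\ell\Big(\Pr(\C_\ell\in F)-\mu\,\Pr(\C_\ell,\C_{\ell+t}\in F)\Big)+o(p|F|).
\]
Every term in the sum is nonnegative, so we may replace $\binom n\ell$ by $m$. Writing $N$ for the number of $\ell$ with $\C_\ell,\C_{\ell+t}\in F$, we get
\begin{equation}\label{width}
\E W_F\le pm\,\E\big(|F\cap\C|-\mu N\big)+o(p|F|).
\end{equation}

Let $Z$ count the members of $F\cap\C$ that lie at least $t+1$ layers below another member of $F\cap\C$. Given that $\C$ contains a central set, it contains a prescribed central set at least $t+1$ layers higher with probability $O(n^{-t-1})$. Hence $\E Z=O(\Delta n^{-t-1})\lambda(F)=o(\lambda(F))$. The members of $F\cap\C$ not counted by $Z$ lie in $t+1$ consecutive layers. So $\lambda(F)\le t+1+\E Z$, which shows that $\lambda(F)=O(1)$, $|F|=O(m)$ and $\E Z=o(1)$. Moreover, either there are at most $t$ of these members, or there are $t+1$ and $N\ge1$. In both cases $|F\cap\C|-\mu N\le t+1-\mu+Z$. Substituting this in (\ref{width}) completes the proof.
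\end{proof}

Finally, we count the $P$-free families of a given size.

\begin{proof}[Proof of Proposition~\ref{count}]
Take $\alpha=\alpha_i$, and note that $\tau m\ll s\ll m$. Multiplying $v$ by $1+\eps$ multiplies $\binom vs$ by at least $(1+\eps)^s$. So it is enough to prove bounds up to factors $e^{o(s)}$.

Apply Lemma~\ref{containers} and put $v:=\lfloor(\pi+\eps)m\rfloor\ge m$. A pair $(S,F)$ with $|S|=j$ accounts for at most $\binom v{s-j}\le\binom vs(2s/m)^j$ families of size $s$. By (\ref{sum}), the number of $P$-free families of size $s$ is at most
\[
\binom vse^{\tau m}\sum_{j\le D\tau m}\frac{(2Ds)^j}{j!}\le\binom vse^{\tau m}\Big(\frac{2es}{\tau m}\Big)^{D\tau m}=e^{o(s)}\binom vs .
\]

For the lower bound, let $F$ be a largest admissible family and let $s':=\lceil(1+\eps)s\rceil$. By (\ref{narrow}), a random $s'$-subset of $F$ contains $o(s)$ narrow families in expectation. So at least half of these subsets contain a $P$-free family of size $s$. The number of such families is therefore at least
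\[
\frac12\binom{|F|}{s'}\Big/\binom{|F|-s}{s'-s}=\frac12\binom{|F|}s\Big/\binom{s'}s=e^{-O(\eps\log(1/\eps)s)}\binom{|F|}s .
\]
Letting $\eps\to0$ in both bounds gives the result.
\end{proof}

Three questions are not settled here. Theorem~\ref{main2} reduces the random problem to the densities $\pi_\alpha(P)$ but does not evaluate them, and the case $\alpha=\alpha_1$ is the original problem of Katona and Tarj\'an. For general $P$, we do not know whether $\La(n,p,P)/(pm)$ converges when $p=cn^{-\alpha_i}$. Lastly, the proof does not cover induced copies: Lemma~\ref{stack} may create additional comparabilities, and Lemma~\ref{necklace} needs admissible families to have bounded height.

\end{document}
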